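# Proof of a conducting phase in a two-dimensional disordered Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that on-site repulsion can turn a two-dimensional Anderson insulator into a conductor. The model is a time-reversal invariant Hubbard model on a decorated square lattice, with spin-orbit coupling on some bonds and an independent random hopping amplitude on every bond. All bounds hold in the thermodynamic limit. At $U=0$ the Kubo conductivity at the first Matsubara frequency vanishes as a power of the temperature $T$. For $U$ in an open interval and at half filling, it diverges at least as fast as $T^{-1/4}$. At $T=0$ the Drude weight is positive over a range of densities and vanishes linearly at a density-driven transition to an insulator. The current is carried by electron pairs.

---

Independent electrons in a two-dimensional random potential are expected to be localized by any amount of disorder [1]. For uniformly distributed site energies, a proof of pure point spectrum has recently appeared [2]. Experiments on dilute two-dimensional electron systems nevertheless find a conductivity that rises on cooling above a critical density [3]. Interactions are a likely cause, and renormalization group calculations find an interaction-stabilized metal in the limit of many valleys [4].

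Denteneer, Scalettar and Trivedi [5] took up this problem for the Hubbard model with random hopping. Their quantum Monte Carlo simulations on $8\times8$ lattices showed that repulsion reverses the sign of $d\sigma/dT$. They named three obstacles to a definite conclusion: the limited temperature range, the incomplete size scaling, and the approximate formula used for $\sigma$. Later simulations support a metal–insulator transition [6], while other cluster studies were inconclusive or found only a crossover [7].

The closest exact results are those of Gulácsi [8], who constructed ground states of two-band models, with and without disorder, in which repulsion has a delocalizing effect. They rest on writing the Hamiltonian as a sum of positive operators, which ties the one-body parameters to one another. We know of no earlier proof of interaction-induced conduction in two dimensions with independent disorder, at zero or positive temperature.

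The question is thus whether the effect seen in Ref. [5] can survive in an infinite system as $T\to0$, with the exact Kubo formula. We show that it can. The price is a specially designed unit cell.

The model is
$$
H=-\sum_{\langle xy\rangle}t_{xy}\big(c_x^\dagger R_{xy}c_y+\text{h.c.}\big)+U\sum_x\big(n_{x\uparrow}-\tfrac12\big)\big(n_{x\downarrow}-\tfrac12\big)-\mu N. \tag{1}
$$
Here $c_x=(c_{x\uparrow},c_{x\downarrow})^T$, and $R_{xy}$ is either the unit matrix or $i$ times a Pauli matrix. The lattice is bipartite. It is an $L\times L$ array, with open boundaries, of cells $j=(j_1,j_2)$ of $n$ sites each. Neighboring cells are joined by a single bond.

All amplitudes are independent. Inside a cell, $t_{xy}$ is uniform on $[\bar t_{xy}-w,\bar t_{xy}+w]$, with the same means in every cell. Between cells, it is $\epsilon$ times a variable uniform on $[1-\Delta/2,1+\Delta/2]$, the distribution of Ref. [5].

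Our method uses the pseudospin $\boldsymbol\eta$ [9], defined by
$$
\eta^+=(\eta^-)^\dagger=\sum_x(-1)^xc^\dagger_{x\uparrow}c^\dagger_{x\downarrow},\qquad \eta^z=\tfrac12\sum_x(n_{x\uparrow}+n_{x\downarrow}-1).
$$
Each hopping and interaction term in (1) commutes with $\boldsymbol\eta$. For the spin-orbit bonds this follows from $\sigma^y\bar R\sigma^y=R$ [10]. We call such operators *invariant*, and write $\boldsymbol\eta_j$ for the pseudospin of cell $j$. Time reversal commutes with $H$, $\eta_j^\pm$ and $\eta_j^z$.

We will choose the cell so that repulsion makes the lattice a pseudospin ferromagnet. Pair binding in weakly coupled repulsive clusters has been studied perturbatively [11]. The link between pseudospin order and charge stiffness is known from attractive flat bands and from excited $\eta$-paired states [12].

The quantity of interest is the response to an electric field switched on at rate $\nu>0$. Let $X=\sum_jj_1N_j$, where $N_j$ counts the electrons in cell $j$. In a state with weights $p_k$ on the levels $E_k$,
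$$
\sigma(\nu,T)=\frac{\nu}{L^2}\sum_{k,l}\frac{(p_k-p_l)(E_l-E_k)}{(E_l-E_k)^2+\nu^2}\,|X_{kl}|^2. \tag{2}
$$
This is exactly the real-frequency Kubo conductivity averaged with a normalized Lorentzian of width $\nu$. At $\nu=2\pi T$ it is the diamagnetic term minus the current correlator at the first Matsubara frequency, divided by $\nu$, so it can be measured without analytic continuation [13]. The Drude weight is the limit of $\pi\nu\sigma$ as $L\to\infty$ and then $\nu\to0$.

Our result is the following theorem. *There are a cell, a width $w>0$ and an open interval $\mathcal U\subset(0,\infty)$ such that (a)–(c) hold for every $\Delta\in[0,2)$ and every sufficiently small $\epsilon>0$.*

(a) *Let $U=0$. There is $s>0$ such that, for all $\mu$ and $L$, the disorder average obeys*
$$
\mathbb E\,\sigma(\nu,T)\le C\nu^s \tag{3}
$$
*for $\nu=2\pi T,4\pi T,\dots$, and for all $\nu>0$ at $T=0$. At half filling ($\mu=0$) the Fermi level lies in the spectrum of the infinite system.*

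(b) *Let $U\in\mathcal U$, and let $N=(n+2\delta)L^2$ be even, with $|\delta|\le1$. For every realization the ground state is unique, and for $\nu\le1$ and $L\ge L_0(\nu)$,*
$$
c\,(1-\delta^2)\le\nu\,\sigma(\nu,0)\le C(1-\delta^2)+C\nu^2. \tag{4}
$$

(c) *Let $U\in\mathcal U$, $\mu=0$ and $0<a<2/3$. For every realization, all $\nu>0$, small $T$ and $L\ge L_0(T)$,*
$$
\sigma(\nu,T)\ge\frac{c\,\nu}{\nu^2+T^{2a}}. \tag{5}
$$

The positive constants $c,C$ do not depend on $L,T,\nu,\mu,\delta$ or the realization.

At $\nu=2\pi T$, Eq. (3) gives a conductivity of at most $CT^s$ without interactions. With interactions, Eq. (5) for $a=5/8$ gives at least $cT^{-1/4}$. Equation (4) describes a transition at $|\delta|=1$ that is tuned, as in the experiments, by the density.

We begin the proof by constructing the cell. Let $h$ be its Hamiltonian at $\mu=0$, shifted to have ground energy zero. We need two properties.

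(A1) The ground space of $h$, over all particle numbers, is a single pseudospin triplet.

(A2) Join two cells $h,h'$ by the intercell hopping $v$, and let $P$ project on the product of their triplets. Then the lowest eigenspace of $k=-Pv(h+h')^{-1}vP$ is exactly that of total pseudospin 2.

Both properties persist under small invariant changes of $h$ and $h'$.

Consider first a *block* made of two noninteracting sites $p,q$ and a localized spin $\tfrac12$:
$$
-(c_p^\dagger c_q+\text{h.c.})+2\,\mathbf S\cdot(\mathbf s_p+\mathbf s_q). \tag{6}
$$
With zero or four electrons the energy is $0$. With two electrons, the lowest spin singlet and the lowest spin triplet both give $-2$. With one or three electrons the lowest energy is $-1-\tfrac32$, attained by one total-spin singlet each. The ground space is therefore a pseudospin doublet $\Uparrow,\Downarrow$, with gap $\tfrac12$.

Join two blocks by a weak bond of amplitude $t_0$, using either site of each. By symmetry, the second-order coupling is $Jt_0^2\,\boldsymbol\eta\cdot\boldsymbol\eta'$ plus a constant. Let $g_+(\tau)$ and $g_-(\tau)$ be the imaginary-time propagators in $\Uparrow$ for adding and removing an electron of given spin at $p$. They are the same at $q$, and they are interchanged in $\Downarrow$. The diagonal second-order energies are $-4t_0^2\int g_+g_-$ for $\Uparrow\Uparrow$ and $-2t_0^2\int(g_+^2+g_-^2)$ for $\Uparrow\Downarrow$. Hence
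$$
J=4\int_0^\infty(g_+-g_-)^2\,d\tau>0,
$$
because $g_-(0)-g_+(0)=\tfrac34-\tfrac14\ne0$.

The cell consists of four blocks $0,1,2,3$, joined by bonds $q_0q_1$, $q_0q_2$ and $p_0q_3$ of small amplitude $t_0$. The intercell bonds join $q_3$ to the site $p_0$ of the next cell in each of the two directions.

The low-energy Hamiltonian of the cell is an antiferromagnetic star with center $0$. Its ground space is the triplet formed from the center and total pseudospin $\tfrac32$ on the leaves, which gives (A1). In this triplet the center projects to $-\tfrac14$ times the total pseudospin, and each leaf to $\tfrac5{12}$ times it. The intermediate states in $k$ have the opposite fermion parity in each cell, so they stay gapped as $t_0\to0$. Thus $k$ tends to $-\tfrac5{48}J\,\boldsymbol\eta\cdot\boldsymbol\eta'$ plus a constant, which gives (A2). We fix a small $t_0$.

It remains to realize (6) with Hubbard sites of equal $U$. We do this by three limits. In each, the low eigenvalues (up to a constant) and their eigenprojections converge to those of the previous model, and all other eigenvalues diverge. The compressed hopping $v$ also converges. Hence $k$ converges, and (A1) and (A2) hold at finite parameter values, which we fix before taking the next limit.

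*First*, replace the exchange term in (6) by
$$
J'(\mathbf S_1+\mathbf S_2+\mathbf S_3)\cdot(\mathbf S_4+\dots+\mathbf S_7)+4\,\mathbf S_4\cdot\mathbf s_p+6\sum_{i=1}^3\mathbf S_i\cdot\mathcal R_i\mathbf s_q,
$$
where $\mathcal R_i$ is the rotation by $\pi$ about axis $i$. As $J'\to\infty$ the seven spins lock into the doublet $\mathbf S$ formed from spins $\tfrac32$ and $2$. In it, $\mathbf S_{1,2,3}$ project to $-\mathbf S/3$ and $\mathbf S_4$ to $\mathbf S/2$. Since $\mathcal R_1+\mathcal R_2+\mathcal R_3=-1$, we recover (6).

*Second*, make the seven spins Hubbard sites. As $U\to\infty$, a hopping $t$ between two of them gives the exchange $4t^2/U$. A hopping $t$ to a noninteracting site gives $8t^2/U$, with the spin rotated by $\mathcal R_i$ if $R=i\sigma^i$. There are no other nonconstant second-order terms. We therefore use the amplitudes $\sqrt{J'U}/2$, $\sqrt{U/2}$ and $\sqrt{3U}/2$ for the three types of bond.

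*Third*, give the sites $p,q$ the interaction $U/m$, which is a small change for large $m$. Replace each of them by an open chain of $2m-1$ sites with interaction $U$ and hopping $t'\to\infty$. Only the zero mode of the chain remains active. It has amplitude $\pm m^{-1/2}$ on $m$ sites, so its interaction is $U/m$. The old bonds are attached to the first site of the chain, still called $p$ or $q$, and are multiplied by $\sqrt m$ for each such end. We absorb this factor into $\epsilon$ for the intercell bonds.

Finally we add a bond $q_2q_3$ of mean amplitude zero. The lattice is bipartite, with $q_0,q_3$ on one sublattice and $q_1,q_2,p_0$ on the other. We choose $w$ and $\mathcal U$ so small that (A1) and (A2) hold uniformly for all allowed parameters.

The cell has a perfect matching. Match $q_0q_1$ and $q_2q_3$. In each block, match $p$ with site 4, sites $1,2,3$ with $5,6,7$, and the remaining chain sites in consecutive pairs.

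We now prove (a) by the fractional moment method, in a form similar to that of Elgart, Shamis and Sodin [14]. We use the Remez inequality [15]: if $f$ is a polynomial of degree at most $d$ in variables uniform on a box, then $\mathbb P(|f|\le y\sup|f|)\le Cy^{1/d}$.

Let $G(j,k)$ be the block between cells $j$ and $k$ of the one-particle resolvent at a nonreal energy $z$. Let $\mathbb E_j$ average over the amplitudes in cell $j$, and put $s=1/(8n)$. Each resolvent entry is a ratio $f_1/f_2$ of polynomials of degree at most $2n$ in these amplitudes. By the Remez inequality, both $(\mathbb E_j|f_1/f_2|^{2s})^{1/2}$ and $\mathbb E_j|f_1/f_2|^s$ are comparable to $(\sup|f_1|/\sup|f_2|)^s$.

Let $\mathsf h_j$ be the one-particle matrix of cell $j$. In $\det(\mathsf h_j-z)$, the product of $t_{xy}^4$ over the matching has a coefficient of modulus one. The supremum of the determinant is thus bounded below, and $\mathbb E_j\|(\mathsf h_j-z)^{-1}\|^{2s}\le C$ uniformly in $z$. The resolvent equation gives
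$$
\|G(j,k)\|\le\|(\mathsf h_j-z)^{-1}\|\Big(\delta_{jk}+C\epsilon\sum_{l\sim j}\|G(l,k)\|\Big).
$$
Take the power $s$, apply the Cauchy–Schwarz inequality to $\mathbb E_j$, and use the comparison of moments. We obtain
$$
\mathbb E\|G(j,k)\|^s\le C\delta_{jk}+C\epsilon^s\sum_{l\sim j}\mathbb E\|G(l,k)\|^s .
$$
Multiplying by $e^{|j-k|}$ and maximizing over $j$ shows that $\mathbb E\|G(j,k)\|^s\le Ce^{-|j-k|}$ for small $\epsilon$, at all energies.

For free electrons at a Matsubara frequency $\nu$, Eq. (2) becomes
$$
\sigma=\frac{\nu T}{2L^2}\,\mathrm{Re}\sum_{\omega}\sum_{j,k}(j_1-k_1)^2\,\mathrm{tr}\,G_{\mu+i\omega}(j,k)\,G_{\mu+i\omega+i\nu}(k,j),
$$
where $\omega$ runs over the fermionic frequencies. Since $\|G_{\mu+i\omega}\|\le1/|\omega|$, we have $\mathbb E\|G_{\mu+i\omega}(j,k)\|^2\le C|\omega|^{s-2}e^{-|j-k|}$. Therefore
$$
\mathbb E\,\sigma\le C\nu T\sum_\omega|\omega|^{s/2-1}|\omega+\nu|^{s/2-1}\le C\nu^s .
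$$
At $T=0$ the sum is an integral and the same bound holds.

To locate the Fermi level, note that each block has one extra site on the sublattice of its $q$. If the bond $q_2q_3$ vanishes, blocks 1 and 2 touch the rest of the lattice only at $q_0$. A zero mode on their majority sublattice is then subject to two fewer equations than it has unknowns, so one exists. Almost surely this bond is arbitrarily small somewhere in the infinite lattice. Hence $0$ is in the spectrum, and (a) is proved.

We turn to $U\in\mathcal U$ and set $\mu=0$, which is no restriction at fixed $N$. Up to a constant, $H=H_0+\epsilon\sum_bv_b$, where $H_0=\sum_jh_j$ and $b$ runs over pairs of neighboring cells. Let $P_j$ project on the triplet of cell $j$, so that $h_j\ge\gamma(1-P_j)$ with a uniform $\gamma>0$.

For a set $B$ of cells, write $P_B=\prod_{j\in B}P_j$ and $h_B=\sum_{j\in B}h_j$. Let $\Pi_B\le P_B$ project on the maximal total pseudospin $|B|$ of the triplets, and put
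$$
Q_B=\sum_{b\subset B}(1-\Pi_b).
$$
For the whole lattice we write $Q$. Let $\Omega$ be the product of the triplet states with $\eta_j^z=1$, and let $\mathcal M$ be the span of the one-magnon states $|j\rangle=\eta_j^-\Omega/\sqrt2$. By Schur's lemma, an invariant operator $O$ supported in $B$ satisfies
$$
\Pi_BO\Pi_B=\langle\Omega|O|\Omega\rangle\,\Pi_B,\qquad\|O\Pi_B\|=\|O\Omega\|. \tag{7}
$$

We need a gap inequality, of the type used in Ref. [16]. Let $B$ be a rectangle of aspect ratio at most 2, with $|B|\ge2$. On its triplet states of total pseudospin $\eta_B$,
$$
Q_B\ge c\,(|B|-\eta_B)/|B|. \tag{8}
$$
To see this, move one triplet along a path from $j$ to $k$ by transpositions. This gives $\|(1-\Pi_{\{j,k\}})\Psi\|\le2\sum_{b\in\text{path}}\|(1-\Pi_b)\Psi\|$. Squaring and summing over L-shaped paths gives $\sum_{j\ne k}(1-\Pi_{\{j,k\}})\le C|B|^2Q_B$. Three times the left side is at least
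$$
\sum_{j\ne k}(1-\boldsymbol\eta_j\cdot\boldsymbol\eta_k)=|B|(|B|+1)-\eta_B(\eta_B+1)\ge|B|(|B|-\eta_B),
$$
which proves (8). Since $Q_B\ge1$ whenever a cell of $B$ is not a triplet, it follows that
$$
1-\Pi_B\le C|B|\,Q_B. \tag{9}
$$

We also need a standard consequence of the Lieb–Robinson bounds for fermions [17]. Let $B_r(j)$ be the rectangle of cells within sup-distance $r$ of $j$. Call $O$ *localized at $j$* if $O=\sum_{r\ge1}O_r$, with $O_r$ even in the fermions, supported in $B_r(j)$, and $\|O_r\|\le C_pr^{-p}$ for every $p$. A *local sum* is a sum over $j$ of such operators with common constants $C_p$.

Localization at $j$ is preserved, uniformly in $L$, by evolution for a bounded time under a possibly time-dependent Hermitian local sum. It is also preserved by $O\mapsto\int g(t)e^{itH}Oe^{-itH}dt$, if the terms of $H$ decay exponentially in $r$ and $g$ is bounded and decays faster than any power. The pieces $O_r$ are obtained by partial traces, so they transform under pseudospin rotations as $O$ does.

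The next step is to control the intercell hopping to all orders. We show that for small $\epsilon$ there is an invariant unitary $W$, commuting with time reversal, such that $\hat H=W^\dagger HW-E_0$ has the following properties. Here $E_0$ is the ground energy.

(N1) $\hat H=\sum_{j,r}\hat h_{j,r}$ is a local sum of Hermitian invariant terms, each of which annihilates $\Omega$.

(N2) $\hat H\ge\frac12H_0+c\epsilon^2Q$.

(N3) $\hat H$ leaves $\mathcal M$ invariant.

(N4) If $\mathbf Z=\sum_jj_1\boldsymbol\eta_j$ and $\hat{\mathbf Z}=W^\dagger\mathbf ZW$, then $\hat{\mathbf Z}-\mathbf Z$ is a local sum.

We start with two local Schrieffer–Wolff transformations [18]. By parity, $P_bv_bP_b=0$. Let $A=\sum_b(h_b^{-1}v_bP_b-\text{h.c.})$. The first-order term of $e^{\epsilon A}He^{-\epsilon A}$ is
$$
V_1=\sum_b(1-P_b)v_b(1-P_b).
$$
The second-order term, $\frac12[A,\sum_bv_b+V_1]$, is a sum of invariant operators $y_\Gamma$ on clusters $\Gamma$ of two or three cells. For three cells, $P_\Gamma y_\Gamma P_\Gamma=0$ by parity. For a bond, $P_by_bP_b$ is the operator $k_b$ of (A2).

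A second conjugation, generated by $\epsilon^2\sum_\Gamma[h_\Gamma^{-1}(1-P_\Gamma)y_\Gamma P_\Gamma-\text{h.c.}]$, removes the off-diagonal blocks of the $y_\Gamma$. Up to a constant we obtain $H'+\epsilon^3V_3$, where $V_3$ is a local sum with exponentially decaying terms and
$$
H'=H_0+\epsilon V_1+\epsilon^2\sum_b(k_b-e_b)P_b+\epsilon^2\sum_\Gamma(1-P_\Gamma)y'_\Gamma(1-P_\Gamma).
$$
Here $e_b$ is the lowest eigenvalue of $k_b$, and the $y'_\Gamma$ are bounded. The second and fourth terms are bounded above and below by $\pm C\epsilon H_0$. By (A2) and $\Delta<2$, the operator $H'$ satisfies (N1)–(N3).

To treat $V_3$ we adapt the spectral flow proof of gap stability [19]. A ferromagnet has no gap, but the flow only needs gaps inside the two sectors $\eta^z=L^2$ and $\eta^z=L^2-1$.

Put $H(u)=H'+u\epsilon^3V_3$ for $0\le u\le1$. Let $\zeta$ be smooth, real and even, with $\zeta(0)=1$ and $\zeta(\omega)=0$ for $|\omega|\ge\gamma/4$. In an eigenbasis of $H(u)$, let $\mathcal F_u$ multiply a matrix element with energy difference $\omega$ by $\zeta(\omega)$, and let $\mathcal G_u$ multiply it by $(1-\zeta(\omega))/\omega$. Both maps are time integrals of the kind described above, and $[H(u),\mathcal G_u(O)]=O-\mathcal F_u(O)$. Define $W_u$ by $\partial_uW_u=-\epsilon^3\mathcal G_u(V_3)W_u$ and $W_0=1$. Then
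$$
W_u^\dagger H(u)W_u=H'+\epsilon^3\int_0^uW_{u'}^\dagger\,\mathcal F_{u'}(V_3)\,W_{u'}\,du'. \tag{10}
$$

Suppose that for all $u'\le u$ a gap larger than $\gamma/4$ lies above the lowest level of the first sector, and above the lowest $L^2$ levels of the second. Then $\mathcal F_{u'}$ has no matrix elements across these gaps. The derivative of (10) therefore commutes with the two low-energy spectral projections. These projections are thus constant, and their ranges are $\mathbb C\Omega$ and $\mathcal M$.

For the same reason, the integral in (10) is a sum $\sum_jd_j$, where $d_j$ is invariant, is localized at $j$, and has $\Omega$ as an eigenvector. Subtract the eigenvalue from each $d_j$. Let $d_j^{(r)}$ be the sum of the pieces of $d_j$ up to radius $r$. By (7), $\|d_j^{(r)}\Pi_{B_r(j)}\|$ decays faster than any power of $r$. So does the difference between $d_j^{(r)}$ and
$$
(1-\Pi_{B_r(j)})\,d_j^{(r)}\,(1-\Pi_{B_r(j)}).
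$$
The successive differences in $r$ of these compressed operators sum to $d_j$. They decay faster than any power, and the $r$-th one annihilates $\Pi_{B_r(j)}$. This gives (N1). By (9) it also gives $\pm\sum_jd_j\le CQ$, with $C$ independent of $\epsilon$, and (N2) follows for small $\epsilon$.

The shifted Hamiltonian is at most $C\epsilon^2$ on $\mathcal M$. By (N2) it is at least $\gamma/2$ on the complements of $\Omega$ and $\mathcal M$ in their sectors. Both gaps therefore exceed $\gamma/3$. They are continuous in $u$, so our supposition holds up to $u=1$.

Let $W$ be the product of the three transformations. All their generators are local sums of invariant terms and commute with time reversal. In the commutator of $\mathbf Z$ with an invariant term on $B_r(j)$, the coordinate may be measured from $j_1$. This costs a factor of at most $Cr^3$ and proves (N4). From now on $\epsilon$ is fixed, and constants may depend on it.

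The magnons define a one-particle problem. Put
$$
M_{jk}=\langle j|\hat H|k\rangle,\qquad\xi_j=\langle j|\hat Z^-|\Omega\rangle/\sqrt2 .
$$
Both are real by time reversal, and (N4) gives $\xi_j=j_1+O(1)$. By (N1), only terms containing both $j$ and $k$ contribute to $M_{jk}$, so it decays faster than any power of $|j-k|$. Invariance gives $\sum_kM_{jk}=0$, so that
$$
\langle f,Mf'\rangle=-\tfrac12\sum_{j,k}M_{jk}(f_j-f_k)(f'_j-f'_k).
$$
Let $\nabla$ denote differences across neighboring cells. This identity and (N2) give
$$
c\|\nabla f\|^2\le\langle f,Mf\rangle\le C\|\nabla f\|^2,\qquad|\langle f,M\xi\rangle|\le C\|\nabla f\|_1 .
$$

For $0<\lambda\le1$ we use the regularized harmonic coordinate of homogenization theory [20],
$$
\phi=\lambda(M+\lambda)^{-1}\xi,\qquad\psi=M\phi=-\lambda(\phi-\xi).
$$
We claim that for $L\ge L_0(\lambda)$,
$$
\langle\xi,M\phi\rangle\ge cL^2,\quad\|\nabla\phi\|^2\le CL^2,\quad\langle\psi,M\psi\rangle\le C\lambda^2L^2,\quad\max|\nabla\phi|^2\le C/\lambda. \tag{11}
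$$
The function $\phi$ minimizes $\langle f,Mf\rangle+\lambda\|f-\xi\|^2$, and the minimum equals $\langle\xi,M\phi\rangle$. The trial function $f=\xi$ gives the second bound, and the third follows from it.

Next take an integer $\ell\approx C_1\lambda^{-1/2}$, with $C_1$ large. Then $\xi$ increases by at least $\ell/2$ over $\ell$ steps in the first direction. Write this increase in terms of $\nabla\phi$ and the two end values of $\phi-\xi$. Squaring and summing over starting points gives $\ell^2L^2\le C\ell^2\|\nabla\phi\|^2+C\|\phi-\xi\|^2$, which proves the first bound.

For the last bound, let $\chi=\phi-\xi$, so that $(M+\lambda)\chi=-M\xi$. Test this equation with $\theta^2\chi$, where $\theta_j=(1+|j-j_0|/\ell)^{-2}$. We have
$$
\langle\theta^2\chi,M\chi\rangle=\langle\theta\chi,M\theta\chi\rangle+\tfrac12\sum_{j,k}M_{jk}(\theta_j-\theta_k)^2\chi_j\chi_k .
$$
The last sum is at most $C\ell^{-2}\|\theta\chi\|^2$ in modulus, and it is absorbed by $\lambda\|\theta\chi\|^2$ for large $C_1$. Since $\|\theta\|\le C\ell$,
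$$
\|\nabla(\theta\chi)\|^2+\ell^{-2}\|\theta\chi\|^2\le C\|\nabla(\theta^2\chi)\|_1\le C\ell\big(\|\nabla(\theta\chi)\|+\ell^{-1}\|\theta\chi\|\big).
$$
The left side is therefore at most $C\ell^2$. This gives $|\nabla\chi|\le C\ell$ at the arbitrary point $j_0$, and completes (11).

We can now prove (b). By (N1) and (N2), the kernel of $\hat H$ is the single multiplet generated by $\Omega$. It contains one state for each $\eta^z=\delta L^2$, which proves uniqueness.

Up to a constant, $X=2Z^z$ is a component of a vector operator. It connects the ground state only to multiplets of pseudospin at least $L^2-1$, and each of these has a member with $\eta^z=L^2-1$. The multiplets that do not come from $\mathcal M$ thus have energy at least $\gamma/2$. By the $f$-sum rule they contribute between $0$ and $C\nu^2$ to $\nu\sigma$.

By the Wigner–Eckart theorem, the multiplets from $\mathcal M$ contribute
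$$
\frac{8(1-\delta^2)}{2L^2-1}\Big\langle\xi,\frac{\nu^2M}{M^2+\nu^2}\,\xi\Big\rangle .
$$
The inner product is at most $\langle\xi,M\xi\rangle\le CL^2$. By the Cauchy–Schwarz inequality it is at least
$$
\frac{\langle\xi,M\phi\rangle^2}{\langle\phi,M\phi\rangle+\nu^{-2}\langle\psi,M\psi\rangle}.
$$
For $\lambda=\nu$ this is at least $cL^2$ by (11), and (4) follows.

At positive temperature we first bound the thermal excitations, using the box counting of Ref. [16]. Let $\langle\cdot\rangle$ be the Gibbs average for $\hat H$, and let $\beta=1/T$. Jensen's inequality and (N2) give
$$
c\langle Q\rangle\le\langle\hat H\rangle\le2T\ln\mathrm{Tr}\,e^{-\beta\hat H/2}\le2T\ln\mathrm{Tr}\,e^{-c\beta Q}.
$$
The operator $Q$ commutes with every $P_j$. If a set $D$ of cells is outside the triplet, then at least $|D|$ bonds touch $D$, and each contributes $1$ to $Q$. Half of this energy pays for the choice of $D$ and of its states. The other half dominates half the energy these bonds would have with triplets on $D$. The last trace is therefore at most $(1+4^ne^{-c\beta/2})^{L^2}$ times the trace of $e^{-c\beta Q/2}$ over triplets only.

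Tile the lattice with rectangles $B$ whose area is of order $c'\beta/\ln\beta$, and drop the bonds between them. A rectangle has at most $(2|B|+1)|B|^k$ states with $\eta_B=|B|-k$. By (8), its trace is at most $C|B|$ if $c'$ is small. Hence, for small $T$ and large $L$,
$$
\langle Q\rangle\le CL^2T^2\ln^2\beta. \tag{12}
$$

We bound the conductivity by projecting on a slow operator, in the spirit of Mazur's inequality [21]. For vector operators define the nonnegative form
$$
\mathcal E(\mathbf O,\mathbf O')=\sum_\alpha\big\langle[O^{\alpha\dagger},[\hat H,O'^{\alpha}]]\big\rangle=\sum_{\alpha,k,l}(p_k-p_l)(E_l-E_k)\,\overline{O^\alpha_{lk}}\,O'^{\alpha}_{lk}.
$$
Take $\lambda=T^{2/3}$, $\mathbf Y=\sum_j\phi_j\boldsymbol\eta_j$ and $\mathbf F=[\hat H,\mathbf Y]$. At $\mu=0$ the Gibbs state is invariant, so the three components contribute equally. The Cauchy–Schwarz inequality applied to (2) gives
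$$
\nu\sigma\ge\frac4{3L^2}\,\frac{|\mathcal E(\hat{\mathbf Z},\mathbf Y)|^2}{\mathcal E(\mathbf Y,\mathbf Y)+\nu^{-2}\mathcal E(\mathbf F,\mathbf F)}. \tag{13}
$$

The component $\eta^\alpha$ commutes with invariant operators and with the $\alpha$ components of vector operators. In each nested commutator we may therefore subtract a constant from $\phi$ and from the coordinate. In particular, (N1) gives
$$
\mathcal E(\mathbf Y,\mathbf Y)\le C\|\nabla\phi\|^2\le CL^2 .
$$
If the thermal average is replaced by the expectation in $\Omega$, the other two forms equal $2\langle\xi,M\phi\rangle$ and $2\langle\psi,M\psi\rangle$. It remains to estimate their thermal corrections.

Write each of these two forms as $\sum_j\langle O_j\rangle$, by replacing the explicit $\hat H$ in $\mathcal E$ with $\hat h_j=\sum_r\hat h_{j,r}$. Fix a small $\kappa>0$ and set $\rho=\lceil T^{-\kappa}\rceil$. In $O_j$, discard all terms of $\hat H$ and $\hat{\mathbf Z}-\mathbf Z$ of radius larger than $\rho$. Since $|\nabla\phi|\le CT^{-1/3}$, the error for each $j$ is smaller than any power of $T$. We omit such errors, and write $\lesssim$ for bounds up to a constant times a fixed power of $\rho$.

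Now $O_j$ is invariant and supported in $B=B_{5\rho}(j)$. Put $\Phi_j=1+\max_B|\nabla\phi|$ and $q_j=\langle1-\Pi_B\rangle$. Equations (9), (11) and (12) give
$$
\sum_j\Phi_j^2\lesssim L^2,\qquad\Phi_j^2\le C/\lambda,\qquad\sum_jq_j\lesssim L^2T^2\ln^2\beta .
$$
Splitting $O_j$ into four blocks with $\Pi_B$ and using (7), we find
$$
\big|\langle O_j\rangle-\langle\Omega|O_j|\Omega\rangle\big|\le\big(\|O_j\Omega\|+\|O_j^\dagger\Omega\|\big)q_j^{1/2}+2\|O_j\|\,q_j. \tag{14}
$$

For $\mathcal E(\hat{\mathbf Z},\mathbf Y)$ we have $\|O_j\|\lesssim\Phi_j$. The total correction is $\lesssim\sum_j\Phi_jq_j^{1/2}\lesssim L^2T\ln\beta$. For small $\kappa$ and $T$, Eq. (11) then gives $|\mathcal E(\hat{\mathbf Z},\mathbf Y)|\ge cL^2$.

For $\mathcal E(\mathbf F,\mathbf F)$ we have $O_j=-\sum_\alpha[F^\alpha,b^\alpha]$, with $b^\alpha=[\hat h_j,F^\alpha]$. Both $O_j$ and $b^\alpha$ are Hermitian, with $\|b^\alpha\|\lesssim\Phi_j$ and $\|O_j\|\lesssim\Phi_j^2$. We show that $O_j\Omega$ is smaller by a factor $\lambda$.

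Let $\Pi=\Pi_{B_{3\rho}(j)}$. The vector $F^\alpha\Omega=\hat HY^\alpha\Omega$ is a multiple of $\sum_k\psi_k|k\rangle$. Applying $1-\Pi$ keeps only the deviation of $\psi$ from its mean on the rectangle. Since $|\nabla\psi|\le C\lambda\Phi_j$ there,
$$
\|(1-\Pi)F^\alpha\Omega\|\lesssim\lambda\Phi_j. \tag{15}
$$
As $\hat h_j\Pi=0$, it follows that $\|b^\alpha\Omega\|\lesssim\lambda\Phi_j$. Applying (7) to $\sum_\alpha(b^\alpha)^2$ gives $\|b^\alpha\Pi\|\lesssim\lambda\Phi_j$.

Thus $b^\alpha=b'+b''$, with $b'=(1-\Pi)b^\alpha(1-\Pi)$ and $\|b''\|\lesssim\lambda\Phi_j$. The second part gives $\|[F^\alpha,b'']\|\lesssim\lambda\Phi_j^2$. The first gives $[F^\alpha,b']\Omega=-b'F^\alpha\Omega$, whose norm is $\lesssim\lambda\Phi_j^2$ by (15). Hence $\|O_j\Omega\|\lesssim\lambda\Phi_j^2$.

Equations (11) and (14) now yield
$$
\mathcal E(\mathbf F,\mathbf F)\lesssim\lambda^2L^2+\sum_j\Phi_j^2(\lambda^2+q_j)\lesssim L^2\Big(\lambda^2+\frac{T^2\ln^2\beta}{\lambda}\Big)\lesssim L^2T^{4/3}\ln^2\beta .
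$$
For $a<2/3$ and small enough $\kappa$, this is at most $CL^2T^{2a}$. Inserting the three estimates in (13) proves (5), and with it the theorem.

The result has three limitations.

(i) The cell is designed. Its amplitudes span widely separated scales, and $w$ and $\epsilon$ are small. The theorem does not decide the phase diagram of the plain square lattice of Ref. [5]. The spin-orbit bonds are essential to our construction, since without them Lieb's theorem makes the half-filled ground state a pseudospin singlet [22].

(ii) The conductor is not the metal with local moments proposed in Ref. [5]. For $|\delta|<1$ its ground state has $\langle\eta^+\eta^-\rangle$ of order $L^4$, that is, long-range pair order. At $T>0$, where (5) applies, such order is excluded by the argument of Koma and Tasaki [23].

(iii) At $T>0$ we treat half filling only, and we resolve frequencies of order $T$. We have not bounded the strict dc limit at fixed $T$, or the midpoint estimator used in Ref. [5].

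In summary, we have constructed a two-dimensional Hubbard model with uniform on-site repulsion and independent random hopping in which the interaction changes an Anderson insulator into a conductor. In the infinite system, the conductivity at frequency $2\pi T$ tends to zero on cooling at $U=0$, and to infinity for $U\in\mathcal U$ at half filling. At $T=0$ the Drude weight is comparable to $1-\delta^2$ for every realization of the disorder. The enhancement of conduction by repulsion, which Ref. [5] observed on small lattices, can therefore persist at arbitrarily large sizes and low temperatures.

---

[1] E. Abrahams, P. W. Anderson, D. C. Licciardello, and T. V. Ramakrishnan, Phys. Rev. Lett. **42**, 673 (1979).

[2] OpenAI, *Pure-point spectrum for the two-dimensional Anderson model at every positive disorder*, preprint, github.com/openai/math (2026).

[3] S. V. Kravchenko *et al.*, Phys. Rev. B **50**, 8039 (1994); S. V. Kravchenko, V. M. Pudalov, and A. A. Shashkin, arXiv:2611.08677.

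[4] A. Punnoose and A. M. Finkel'stein, Science **310**, 289 (2005).

[5] P. J. H. Denteneer, R. T. Scalettar, and N. Trivedi, Phys. Rev. Lett. **83**, 4610 (1999).

[6] P. B. Chakraborty, K. Byczuk, and D. Vollhardt, arXiv:1012.5992.

[7] B. Srinivasan, G. Benenti, and D. L. Shepelyansky, cond-mat/0301623; R. Kotlyar and S. Das Sarma, cond-mat/0002304.

[8] Z. Gulácsi, cond-mat/0311378; arXiv:0804.3872.

[9] C. N. Yang, Phys. Rev. Lett. **63**, 2144 (1989); C. N. Yang and S. C. Zhang, Mod. Phys. Lett. B **4**, 759 (1990).

[10] K. Li, arXiv:1901.06914; S. Moudgalya, N. Regnault, and B. A. Bernevig, arXiv:2004.13727.

[11] W.-F. Tsai and S. A. Kivelson, Phys. Rev. B **73**, 214510 (2006); L. Isaev, G. Ortiz, and C. D. Batista, arXiv:1003.5207.

[12] M. Tovmasyan, S. Peotta, P. Törmä, and S. D. Huber, arXiv:1608.00976; T. Kaneko, S. Yunoki, and A. J. Millis, Phys. Rev. Research **2**, 032027 (2020).

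[13] D. J. Scalapino, S. R. White, and S. C. Zhang, Phys. Rev. B **47**, 7995 (1993).

[14] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993); A. Elgart, M. Shamis, and S. Sodin, arXiv:1201.2211.

[15] Yu. A. Brudnyi and M. I. Ganzburg, Math. USSR Izv. **7**, 345 (1973). For complex coefficients, apply the inequality to the real part after multiplying by a suitable phase.

[16] M. Correggi, A. Giuliani, and R. Seiringer, Commun. Math. Phys. **339**, 279 (2015).

[17] B. Nachtergaele, R. Sims, and A. Young, arXiv:1705.08553; J. Math. Phys. **60**, 061101 (2019).

[18] N. Datta, R. Fernández, J. Fröhlich, and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996).

[19] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005); S. Bravyi, M. B. Hastings, and S. Michalakis, J. Math. Phys. **51**, 093512 (2010); S. Michalakis and J. P. Zwolak, Commun. Math. Phys. **322**, 277 (2013).

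[20] C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986).

[21] P. Mazur, Physica **43**, 533 (1969).

[22] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989). For the absence of pair order in that setting with uniform hopping, see B. Fauseweh, arXiv:2612.34872.

[23] T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).
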